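# The Chen–Lin universal law from one contour integral

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Lin proved that the monodromy data $(r,s)$ of the generalized Lamé equation with a Darboux–Treibich–Verdier potential satisfy $d\tau\wedge dB=8\pi^2\,dr\wedge ds$. Their proof uses pre-modular forms, Painlevé VI and an induction on the four indices of the potential. We give a one-page proof that uses one Floquet solution, its Riccati equation and the residue theorem. The same proof gives the law for families of arbitrary elliptic KdV potentials, which Chen and Lin left open.

## 1. Introduction

### The theorem

For $\tau$ in the upper half-plane $\mathbb H$, put $\Lambda_\tau=\mathbb Z+\mathbb Z\tau$. Consider
$$
y''=\bigl(q(z;\tau)+B\bigr)\,y,\qquad B\in\mathbb C, \tag{1}
$$
where $q$ is elliptic with periods $1,\tau$. A prime denotes $\partial/\partial z$.

Suppose that all solutions are meromorphic on $\mathbb C$. The translations $T_1y(z)=y(z+1)$ and $T_2y(z)=y(z+\tau)$ then act on the two-dimensional solution space. They commute and have determinant $1$. A common eigenvector is called a *Floquet solution*, and we write its multipliers as
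$$
y(z+1)=e^{-2\pi i s}\,y(z),\qquad y(z+\tau)=e^{2\pi i r}\,y(z). \tag{2}
$$
The pair $(r,s)$ is the *monodromy data* of (1). It is unique up to the equivalence $(r,s)\sim\pm(r,s)+\mathbb Z^2$, which preserves $dr\wedge ds$. The condition $(r,s)\notin\frac12\mathbb Z^2$ says that at least one of $T_1,T_2$ has distinct eigenvalues.

The Darboux–Treibich–Verdier (DTV) potential is
$$
I_{\mathbf n}(z;\tau)=\sum_{k=0}^3 n_k(n_k+1)\,\wp\bigl(z+\tfrac{\omega_k}{2};\tau\bigr),
\qquad (\omega_0,\omega_1,\omega_2,\omega_3)=(0,1,\tau,1+\tau),
$$
where the $n_k$ are nonnegative integers, not all zero. Let $Q_{\mathbf n}(B;\tau)$ be its spectral polynomial, whose definition is recalled in Section 3, and set
$$
\Sigma_{\mathbf n}=\{(\tau,B)\in\mathbb H\times\mathbb C: Q_{\mathbf n}(B;\tau)\ne0\}.
$$
For $q=I_{\mathbf n}$, all solutions of (1) are meromorphic, and $(r,s)\notin\frac12\mathbb Z^2$ on $\Sigma_{\mathbf n}$ [GW1, CKL1]. These two standard facts define the map
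$$
\varphi_{\mathbf n}:\Sigma_{\mathbf n}\to(\mathbb C^2\setminus\tfrac12\mathbb Z^2)/\!\sim,\qquad (\tau,B)\mapsto(r,s).
$$

**Theorem 1** (Chen–Lin [CL, Theorem 1.2]). *For every $\mathbf n$, the map $\varphi_{\mathbf n}$ is holomorphic and locally one-to-one, and*
$$
d\tau\wedge dB=8\pi^2\,dr\wedge ds\qquad\text{on all of }\Sigma_{\mathbf n}.
$$

### Previous work

The only earlier proof of Theorem 1 known to me is the one in [CL]. It uses:

- the pre-modular forms $Z^{\mathbf n}_{r,s}(\tau)$ of [CKL2], together with a proof that their zeros are simple;
- Hitchin's solutions of Painlevé VI, their Okamoto transforms, and the degenerations of the associated isomonodromic families;
- explicit computations for $\mathbf n=(1,0,0,0)$ and $(2,0,0,0)$;
- an induction on the four indices, through the Wronskian of the linearized Painlevé equation.

In [CL, Remark 1.3], Chen and Lin ask whether an analogous law holds for other elliptic KdV potentials, that is, elliptic solutions of the stationary KdV hierarchy. They note that their method does not apply to these.

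The law belongs with the general results saying that monodromy maps of second-order equations are symplectic. See Iwasaki [I], Kawai [K], Bertola–Korotkin–Norton [BKN] and Takhtajan [T]. The corresponding 2-form on a torus, recalled in [CWW, §1.4.2], reduces to a multiple of $d\tau\wedge dB$ when the potential has no residues. The usual setting of those results is irreducible monodromy, whereas here the monodromy is abelian. None of them is used below.

### What is new

We give a direct proof of Theorem 1 that needs none of the four ingredients listed above. It proves the following more general statement with no extra work.

**Theorem 2.** *Let $O\subset\mathbb H$ be open, and let*
$$
q(z;\tau)=\sum_{j=1}^N m_j(m_j+1)\,\wp\bigl(z-p_j(\tau);\tau\bigr), \tag{3}
$$
*where the $m_j$ are positive integers and the $p_j:O\to\mathbb C$ are holomorphic and pairwise distinct modulo $\Lambda_\tau$. Suppose that all solutions of (1) are meromorphic for every $(\tau,B)\in O\times\mathbb C$. Then*
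$$
\Sigma=\{(\tau,B)\in O\times\mathbb C:(r,s)\notin\tfrac12\mathbb Z^2\}
$$
*is open. On $\Sigma$, the map $(\tau,B)\mapsto(r,s)$ is holomorphic and locally biholomorphic, and*
$$
d\tau\wedge dB=8\pi^2\,dr\wedge ds .
$$

Theorem 1 is the case $q=I_{\mathbf n}$, $O=\mathbb H$, because $\Sigma_{\mathbf n}\subset\Sigma$.

Every elliptic KdV potential has the form (3) up to an additive constant [GUW, Theorem 1.1]. For such a potential, all solutions of (1) are meromorphic for every $B$ [GW2]. So Theorem 2 answers the question of Chen and Lin: the same law holds, with the same constant, wherever $(r,s)\notin\frac12\mathbb Z^2$. These two citations are needed only for this application.

The proof combines two classical ideas. One is integration around a period parallelogram, as in Legendre's relation and Riemann's bilinear relations. Takhtajan's proof of Kawai's theorem [T] is also in this spirit. The other is the Stieltjes relation: if $y''/y$ has no residue at a zero or pole of $y$, then $y'/y$ has no constant term there (see Veselov [V]). We apply these ideas to the differential
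$$
(\partial_\tau\log y)\,(\partial_B\log y)'\,dz .
$$

## 2. Proof of Theorem 2

Subscripts $\tau$ and $B$ denote partial derivatives, taken at fixed $z$.

### Step 1. A holomorphic Floquet solution

We work in a small polydisc $D$ around a given point of $\Sigma$. Take the basis of solutions with initial data $(1,0)$ and $(0,1)$ at a fixed regular point. It is holomorphic in $(z,\tau,B)$ away from the poles of $q$. Hence the matrices of $T_1,T_2$ are holomorphic on $D$.

One of these matrices has distinct eigenvalues at the centre of $D$. After shrinking $D$, it has distinct eigenvalues throughout $D$, so $\Sigma$ is open. Shrinking again, we can choose a nowhere vanishing holomorphic eigenvector. The other matrix commutes with the first, so it preserves this eigenline. We obtain a Floquet solution $y$ and exponents $r,s$ as in (2), all holomorphic in $(\tau,B)\in D$.

It remains to prove that
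$$
r_\tau s_B-r_Bs_\tau=\frac1{8\pi^2}\qquad\text{on }D. \tag{4}
$$
This is the asserted identity of 2-forms, and it gives local invertibility by the inverse function theorem.

The local exponents at $p_j$ are $-m_j$ and $m_j+1$, so $y(p_j+x)=\sum_{k\ge -m_j}c_{jk}x^k$. The $c_{jk}$ are holomorphic on $D$ by Cauchy's formula. For each $j$, remove from $D$ the zero set of the first $c_{jk}$ that is not identically zero. This leaves a dense open set $D^*$ on which the order of $y$ at each $p_j$ is constant. By continuity, it suffices to prove (4) on $D^*$.

Fix a point of $D^*$ and put
$$
w=\frac{y'}{y},\qquad U=\frac{y_\tau}{y},\qquad V=\frac{y_B}{y}.
$$
Then $w$ is elliptic, $V'=w_B$, and
$$
w'+w^2=q+B. \tag{5}
$$

### Step 2. The function $UV'$ has no residues

The functions $U$ and $V$ are holomorphic except at the zeros and poles of $y$. These include all poles of $q=y''/y-B$.

Let $a$ be such a point. It moves holomorphically with $(\tau,B)$, and the order $\nu\neq0$ of $y$ there is locally constant. At a pole of $q$, this holds by the choice of $D^*$. Any other zero of $y$ is simple, so the implicit function theorem applies. With $x=z-a$, we can therefore write
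$$
y=x^\nu\exp\bigl(g_0+g_1x+g_2x^2+\cdots\bigr),
$$
where the exponent is holomorphic in $(x,\tau,B)$.

Thus $w=\nu/x+g_1+O(x)$, and the left side of (5) has residue $2\nu g_1$. The right side has no residue. Hence $g_1=0$, identically in $(\tau,B)$. Differentiating $\log y$ now gives
$$
U=\partial_\tau g_0-a_\tau w+O(x^2),\qquad V=\partial_B g_0-a_B w+O(x^2).
$$
In particular $V'=-a_Bw'+O(x)$. Since $w=O(x^{-1})$ and $w'=O(x^{-2})$,
$$
UV'=a_B\Bigl(\tfrac12a_\tau w^2-(\partial_\tau g_0)\,w\Bigr)'+O(1).
$$
This is a derivative plus a holomorphic function, so its residue at $a$ is zero.

### Step 3. Integration around a period parallelogram

Differentiate (2) logarithmically with respect to $\tau$ and $B$:
$$
\begin{aligned}
U(z+1)-U(z)&=-2\pi i\,s_\tau, &\qquad U(z+\tau)-U(z)&=2\pi i\,r_\tau-w(z),\\
V(z+1)-V(z)&=-2\pi i\,s_B, & V(z+\tau)-V(z)&=2\pi i\,r_B .
\end{aligned}
$$
The term $-w(z)$ appears because the argument $z+\tau$ in (2) itself depends on $\tau$. The second row shows that $V'$ is elliptic.

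Choose a parallelogram with vertices $z_0,\ z_0+1,\ z_0+1+\tau,\ z_0+\tau$ whose boundary avoids the zeros and poles of $y$. By Step 2, the integral of $UV'$ around it vanishes. Pairing opposite sides gives
$$
\begin{aligned}
0&=\int_{z_0}^{z_0+1}\bigl(w-2\pi i\,r_\tau\bigr)V'\,dz\;-\;2\pi i\,s_\tau\int_{z_0}^{z_0+\tau}V'\,dz\\
&=\int_{z_0}^{z_0+1}w\,w_B\,dz\;-\;4\pi^2\,(r_\tau s_B-r_Bs_\tau).
\end{aligned}\tag{6}
$$
Finally, the $B$-derivative of (5) is $w_B'+2ww_B=1$. Since $w_B$ has period $1$,
$$
\int_{z_0}^{z_0+1}w\,w_B\,dz=\frac12 .
$$
Substituting this into (6) gives (4). ∎

**Remark.** The proof shows why the law is universal. In Steps 2 and 3 the potential enters through two facts only: it has no residues, and it does not depend on $B$. The constant is therefore the same as for $q=0$. In that case $y=e^{\sqrt B z}$, $r=\tau\sqrt B/(2\pi i)$ and $s=-\sqrt B/(2\pi i)$, and (4) can be checked at once.

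## 3. The two facts that define $\varphi_{\mathbf n}$

The statement of Theorem 1 presupposes the following standard facts [GW1, CKL1]. We include proofs so that its deduction from Theorem 2 can be checked here in full.

Let $q=I_{\mathbf n}$ and $L=d^2/dz^2-q$. The spectral polynomial is defined by the Burchnall–Chaundy relation
$$
P^2=Q_{\mathbf n}(L;\tau),
$$
where $P$ is a monic differential operator with meromorphic coefficients that commutes with $L$ and has the least possible odd order.

**(a) All solutions of (1) are meromorphic on $\mathbb C$.**

Let $p\equiv\omega_k/2 \pmod{\Lambda_\tau}$, and put $n=n_k\ge0$. The function $q(p+x)=n(n+1)x^{-2}+O(1)$ is even in $x$. For $\rho\in\{-n,n+1\}$, substitute $x^\rho\sum_{j\ge0}c_jx^{2j}$ with $c_0=1$ into (1). In the resulting recursion, $c_j$ is multiplied by
$$
(\rho+2j)(\rho+2j-1)-\rho(\rho-1)=2j(2j+2\rho-1),
$$
which is nonzero for $j\ge1$. Frobenius' method thus gives a basis of meromorphic solutions near $p$, of orders $-n$ and $n+1$. One is even in $x$ and the other is odd. Since $\mathbb C$ is simply connected, (a) follows.

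**(b) If $Q_{\mathbf n}(B;\tau)\ne0$, then $(r,s)\notin\frac12\mathbb Z^2$.**

A monic square root of a differential operator is unique. Indeed, if $\tilde P^2=P^2$ with $\tilde P$ monic and $E=P-\tilde P\ne0$, then $PE+E\tilde P=0$. But the leading coefficient of $PE+E\tilde P$ is twice that of $E$.

The operator $L$ commutes with $T_1,T_2$ and with the reflection $Ry(z)=y(-z)$. By uniqueness, $T_jPT_j^{-1}=P$ and $RPR=-P$. On the solution space of (1), $P$ is therefore conjugate to $-P$ and satisfies $P^2=Q_{\mathbf n}(B;\tau)\neq0$. So it has two distinct eigenvalues, and $T_1,T_2$ are diagonal in its eigenbasis.

Suppose that $(r,s)\in\frac12\mathbb Z^2$. Then each $T_j$ is $\pm\mathrm{Id}$, so the reflection about any $p\in\frac12\Lambda_\tau$ acts on solutions as $\pm R$. Let $y_1$ and $y_2$ be nonzero solutions that are even and odd about $0$. At every such $p$, they are multiples of the two Frobenius solutions from (a), in some order. Hence $y_1y_2$ has a simple zero at every point of $\frac12\Lambda_\tau$ and has no poles. But $y_1y_2$ is elliptic, which contradicts Liouville's theorem. This proves (b).

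By (a), Theorem 2 applies to $I_{\mathbf n}$. By (b), $\Sigma_{\mathbf n}\subset\Sigma$. This gives Theorem 1 for every $\mathbf n$ and at every point of $\Sigma_{\mathbf n}$. ∎
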